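\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\ml}{Martin-L\"{o}f }
\newcommand{\KG}{Ku\v{c}era--G\'{a}cs }

\title{Optimal redundancy in computations from computably random oracles
via balanced splittings of submartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By the \KG theorem, any real can be recovered from a suitable random oracle.
The recovery has {\em redundancy} $g$ if $n+g(n)$ bits of the oracle yield $n$ bits of the real.
For \ml random oracles, a computable nondecreasing $g$ is known to suffice for all reals exactly when
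$\sum_n 2^{-g(n)}<\infty$. We determine the threshold for computably random, Schnorr random and
polynomial-time random oracles. It is given by a different series, $\sum_n 2^{-g(n)}/\log n$.
If this series diverges, some left-c.e.\ real cannot be computed with redundancy $g$ from any such oracle.
If it converges to a computable number, every real is computed with redundancy $g$ from a computably random oracle;
for a noncomputable finite sum, an arbitrarily slowly growing computable term is added to $g$.
Thus redundancy $\log n+\beta\log\log\log n$ is achievable if and only if $\beta>1$.
For polynomial-time random oracles, convergence is necessary and sufficient, and decoding takes
quasi-polynomial time. This replaces the $o(n)$ redundancy in a recent theorem of
Nandakumar, Akhil and Tiwari with the optimal bound.
The same series gives the optimal modulus of continuity for mapping sets of positive measure onto Cantor space.
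In contrast, Kolmogorov--Loveland random oracles have the same threshold as \ml random oracles.
\end{abstract}

\section{Introduction}
A random sequence can carry arbitrary information. Ku\v{c}era \cite{Kucera} and G\'{a}cs \cite{Gacs}
proved that each infinite binary sequence, or {\em real}, is Turing reducible to a \ml random one.
The cost of such a coding is measured by the part of the oracle that has to be read.
We say that $Y$ computes $X$ with {\em redundancy} $g$ if some oracle machine produces, for every $n$,
the first $n$ bits of $X$ from the first $n+g(n)$ bits of $Y$.
The block coding of G\'{a}cs has redundancy of order $\sqrt{n}\log n$.
The exact answer for \ml randomness came thirty years later.
For computable nondecreasing $g$, every real is computed from a \ml random real with redundancy $g$ if and only if
\begin{equation}\label{eq:ml}
\sum_n 2^{-g(n)}<\infty.
\end{equation}
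Sufficiency is due to Barmpalias and Lewis-Pye \cite{BLP}, and necessity to
Barmpalias, Lewis-Pye and Teutsch \cite{BLT}.

To our knowledge, the problem has remained open for the other two classical notions,
computable randomness and Schnorr randomness. These are weaker than \ml randomness,
so \eqref{eq:ml} is still sufficient, and we know of no better bound in the literature.
The proof of necessity does not transfer. It works by compressing initial segments of the oracle, as does the earlier
constant lower bound in \cite[Theorem 9.13.2]{DH}, and computably random reals
can have extremely compressible initial segments \cite{LL}.
Less is known in the presence of time bounds. Nandakumar, Akhil and Tiwari \cite{NAT} recently showed that every real
can be computed in quasi-polynomial time from a polynomial-time random real.
They use block coding and obtain redundancy $o(n)$.

\subsection{The results and their context}
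All three of these notions turn out to share a threshold, and it is not \eqref{eq:ml}.
Logarithms are to base 2. For $g:\Nat\to\Nat$ let
\[
\ell(n)=\lceil\log(n+2)\rceil
\qquad\text{and}\qquad
S(g)=\sum_n \frac{2^{-g(n)}}{\ell(n)}.
\]
An {\em order} is a nondecreasing unbounded function from $\Nat$ to $\Nat$.

\begin{thm}[Upper bound]\label{th:upper}
Let $g$ be computable and nondecreasing with $S(g)<\infty$.
\begin{enumerate}[\hspace{0.5cm}(a)]
\item For each computable order $h$, every real is computed from a computably random real with redundancy $g+h$.
\item If $S(g)$ is a computable number, every real is computed from a computably random real with redundancy $g$.
\end{enumerate}
\end{thm}

\begin{thm}[Lower bound]\label{th:lower}
Let $g$ be computable and nondecreasing with $S(g)=\infty$.
Then some real is not computed with redundancy $g+O(1)$ from any Schnorr random real,
nor from any polynomial-time random real. The class of such reals is comeager. It contains
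a nonempty $\Pi^0_1$ class, and hence a left-c.e.\ real.
\end{thm}

For example, redundancy $\log n+\beta\log\log\log n$ suffices for coding all reals into computably random reals,
or into Schnorr random reals, if and only if $\beta>1$.
For \ml random reals, even $\log n+\log\log n$ is insufficient.

The two theorems also give a characterization that applies to every computable nondecreasing $g$:
\begin{equation*}
\parbox{13cm}{\em $S(g)<\infty$ if and only if, for each computable order $h$, every real is
computed with redundancy $g+h$ from a computably random real (equivalently, from a Schnorr random real).}
\end{equation*}
Indeed, if $S(g)=\infty$ we can effectively cut $\Nat$ into consecutive intervals,
the $i$th of which contributes at least $2^i$ to $S(g)$. Letting $h=i$ on the $i$th interval gives $S(g+h)=\infty$.

Our decoding procedure is efficient, and this yields an optimal form of the theorem of \cite{NAT}.
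As in that paper, the running time of a reduction is the time it takes to produce the first $n$ bits.

\begin{thm}[Time bounds]\label{th:time}
Let $g$ be nondecreasing, with $g(n)$ computable in time polynomial in $n$.
Every real is computed from a polynomial-time random real with redundancy $g$ if and only if $S(g)<\infty$.
In that case the reduction can be chosen to run in time $t(2n)^{O(1)}$, where $t$ is any given nondecreasing
time-constructible function that dominates all polynomials.
\end{thm}

In particular, time $n^{O(\log n)}$ is enough. The series $S(g)$ also has a meaning outside computability theory.
Say that a map $F$ from a subset of $2^{\omega}$ to $2^{\omega}$ has redundancy $g$ if the first $n$ bits of
$F(Y)$ depend only on the first $n+g(n)$ bits of $Y$.

\begin{thm}[Sets of positive measure]\label{th:measure}
Let $g:\Nat\to\Nat$ be any nondecreasing function.
\begin{enumerate}[\hspace{0.5cm}(a)]
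\item If $S(g)<\infty$, every measurable subset of $2^{\omega}$ of positive measure
can be mapped onto $2^{\omega}$ with redundancy $g+O(1)$.
\item If $S(g)=\infty$, there are closed sets of measure arbitrarily close to 1 whose image under
every map with redundancy $g+O(1)$ is nowhere dense.
\end{enumerate}
\end{thm}

Maps with constant redundancy are the Lipschitz maps. Laczkovich asked whether every subset of
$\mathbb{R}^d$ of positive measure has a Lipschitz map onto a cube (see \cite{BK}).
Theorem \ref{th:measure} shows that the analogue for Cantor space fails, and by exactly how much.
In the usual metric, a modulus of continuity of order $r\log(1/r)\,(\log\log\log(1/r))^{\beta}$
is available for all sets of positive measure if and only if $\beta>1$.

Finally, we show that the improvement over \eqref{eq:ml} requires highly compressible oracles.

\begin{thm}[Effective dimension]\label{th:dim}
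Let $g$ be computable and nondecreasing with $\sum_n 2^{-g(n)}=\infty$.
For comeager many reals $X$, every real that computes $X$ with redundancy $g$ has effective Hausdorff dimension 0.
\end{thm}

This strengthens the conclusion of \cite{BLT}, which is that such oracles are not \ml random.
Kolmogorov--Loveland randomness is implied by \ml randomness, and was recently separated from it \cite{LM}.
It implies effective Hausdorff dimension 1 \cite{MMNRS}.
So by Theorem \ref{th:dim} and \cite{BLP}, the criterion for Kolmogorov--Loveland random oracles is \eqref{eq:ml}.

\subsection{Other related work}
The coding in \cite{BLP}, and Levin's version of it as presented by Barmpalias and Shen \cite{BS},
allots many codes to each string and loses about one code to rounding for each bit.
This accounts for \eqref{eq:ml}. We also keep many codes per string.
Our main new tool is Lemma \ref{lem:split}, which reduces the loss to a constant for each block of
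$\Theta(\log n)$ bits, while still decoding one bit at a time.

The lower bounds use an observation from \cite{BLT}: counting the preimages of a functional with redundancy $g$
gives a supermartingale whose values at length $n$ are multiples of $2^{-g(n)}$.
In Theorem \ref{th:lower} we combine it with the removal of oracles that contain certain blocks of zeros.
Barmpalias and Liu \cite[Section 3]{BLiu} use a fixed family of zero blocks against constant redundancy,
as the base case of their proof that some real is not $rK$-reducible to a \ml random real.

Bounds on the oracle use in terms of the complexity of the coded real were obtained
by Doty \cite{Doty} and by Barmpalias and Lewis-Pye \cite{BLPstreams}. Here the bound has to hold for all reals.
On the geometric side, the results of Balka and Keleti \cite{BK} give surjections as in
Theorem \ref{th:measure}(a) that are H\"older with any exponent below 1, which corresponds to redundancy $\epsilon n$.

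\section{Coding with balanced splittings}
In this section we build a decoder from an arbitrary bounded submartingale.
All of our upper bounds come from this construction. We begin by fixing terminology.

\subsection{Randomness notions and decoders}\label{sec:background}
The empty string is $\lambda$, and $X\restr_n$ consists of the first $n$ bits of $X$.
A function $d:2^{<\omega}\to[0,\infty)$ is a {\em martingale} if $d(v0)+d(v1)=2d(v)$ for all $v$.
It is a {\em supermartingale} if this holds with $\leq$, and a {\em submartingale} if it holds with $\geq$.
A martingale {\em succeeds} on $Y$ if it is unbounded on the prefixes of $Y$.

A real is {\em computably random} if no computable martingale succeeds on it.
It is enough to consider martingales that are computable as functions into the positive rationals.
A real is {\em polynomial-time random} if no rational-valued martingale computable in polynomial time succeeds on it.
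A {\em Schnorr test} is a uniformly $\Sigma^0_1$ sequence of classes $(U_c)$ whose measures are uniformly computable
and at most $2^{-c}$. A real is {\em Schnorr random} if it is outside $\bigcap_c U_c$ for every such test.
Computable randomness implies the other two notions. The {\em effective Hausdorff dimension} of $Y$ is
$\liminf_n K(Y\restr_n)/n$, where $K$ is prefix-free complexity. See \cite{DH} for background.

\begin{defi}[Decoders]
Let $g$ be nondecreasing and $u(n)=n+g(n)$. A $g$-decoder is a partial function $\Phi$ that sends strings of length $u(n)$
to strings of length $n$, for all $n$, such that $\Phi(v)=\nu$ implies $\Phi(v\restr_{u(m)})=\nu\restr_m$ for all $m\leq|\nu|$.
We write $\Phi^Y=X$ if $\Phi(Y\restr_{u(n)})=X\restr_n$ for all $n$.
\end{defi}

For computable $g$, a real $Y$ computes $X$ with redundancy $g$ exactly when $\Phi^Y=X$ for a partial computable
$g$-decoder $\Phi$. These decoders can be listed effectively. Additive constants are harmless in upper bounds:
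\begin{equation}\label{eq:shift}
\parbox{13cm}{\em if $g$ is nondecreasing, $c$ is fixed, and every real is computed from a member of a class $\mathcal{C}$
with redundancy $g+c$, then the same holds with redundancy $g$.}
\end{equation}
To see this, store the first $c$ bits of $X$ in the machine and code the remainder.
For $n>c$ the computation of $X\restr_n$ then reads at most $(n-c)+g(n-c)+c\leq n+g(n)$ bits.

\subsection{Splitting a set of codes}
Fix a submartingale $x:2^{<\omega}\to[0,1]$. We call $w(v)=x(v)^2$ the {\em weight} of $v$.
By convexity, $w$ is also a submartingale. Given a finite set $U$ of strings and a function $f$, we write
$f(U)=\sum_{v\in U}f(v)$ and $U^+=\{v0,v1: v\in U\}$.

\begin{defi}[Splittings]
Let $V$ be a set of strings of equal length. A splitting of $V$ of depth $s$ is a family $(V_\tau)_{|\tau|\leq s}$
such that $V_\lambda=V$ and, for $|\tau|<s$, the sets $V_{\tau0}$ and $V_{\tau1}$ are disjoint subsets of $V_\tau^+$.
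\end{defi}

If $V$ is the set of codes of a string $\sigma$, then $V_\tau$ will be the set of codes of $\sigma\tau$.
We want every $V_\tau$ to be nearly as heavy as $V$. It is easy to lose at most one unit of weight per level.
The next lemma loses two units in total.

\begin{lem}[Splitting lemma]\label{lem:split}
Let $s\geq 1$ and $M\geq 2^{4s+2}$, and let $V$ be a set of strings of equal length with $w(V)\geq M$.
Then $V$ has a splitting of depth $s$ with $w(V_\tau)\geq M-2$ whenever $|\tau|=s$.
If $M$ and the values of $x$ are rational, the splitting can be computed in polynomial time from
$M$ and the table of values of $x$ on the extensions of members of $V$ by at most $s$ bits.
\end{lem}
\begin{proof}
Call the extensions of members of $V$ by exactly $s$ bits {\em leaves}.
If $y$ extends a member of $V$ by at most $s$ bits, let $f(y)$ be the average of $w$ over the leaves extending $y$.
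Then $0\leq f\leq 1$, the function $f$ agrees with $w$ on leaves, and $f(y0)+f(y1)=2f(y)$ when $y$ is not a leaf.
For $v\in V$, writing $\mathbb{E}$ for the average over the $2^s$ leaves $z$ extending $v$, we have
\begin{equation}\label{eq:energy}
f(v)-w(v)=\mathbb{E}\big[(x(z)-x(v))^2\big]+2x(v)\big(\mathbb{E}[x(z)]-x(v)\big)
\geq\mathbb{E}\big[(x(z)-x(v))^2\big].
\end{equation}
In particular $f(V)\geq w(V)\geq M$.

We shall use the following {\em balancing step}. Suppose that $U$ is a set of non-leaves of equal length
in the domain of $f$, and that the numbers $\delta_y=f(y0)-f(y)=f(y)-f(y1)$ satisfy $|\delta_y|\leq\eta$ for $y\in U$.
Go through the members $y$ of $U$ and give each $\delta_y$ a sign, so that the signed term is opposite to the sum of the earlier ones
whenever both are nonzero.
All partial sums then lie in $[-\eta,\eta]$. Put $y0$ in $U_0$ and $y1$ in $U_1$ if the sign is positive,
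and do the reverse otherwise. This partitions $U^+$ into sets with
\begin{equation}\label{eq:balance}
f(U_0)\geq f(U)-\eta\qquad\text{and}\qquad f(U_1)\geq f(U)-\eta.
\end{equation}

{\bf Idea of the construction.}
If $x$ varies noticeably above many members of $V$, then \eqref{eq:energy} gives a surplus which pays for
$s$ crude balancing steps. Otherwise it varies above so few members that all of their extensions fit into the sets
$V_0,V_{00},V_{000},\dots$. Every other branch then suffers one rounding error, when it leaves this sequence.
After that it sees only strings above which $f$ is nearly constant.

{\bf Construction and verification.}
If $f(V)\geq M+s$, apply the balancing step with $\eta=1$ at every node.
For $|\tau|=s$ we get $w(V_\tau)=f(V_\tau)\geq M$, as required.

Now suppose that $f(V)<M+s$, so that $f(V)-w(V)<s$. Call $v\in V$ {\em active} if
$|x(z)-x(v)|>1/(2s)$ for some leaf $z$ extending $v$, and {\em quiet} otherwise.
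An extension of $v$ is called active or quiet according to the status of $v$.
By \eqref{eq:energy}, every $v\in V$ makes a nonnegative contribution to $f(V)-w(V)$, and an active $v$
contributes more than $2^{-s}/(4s^2)$. So $V$ has at most $4s^32^s$ active members.
At each of the next $s$ levels, the number of active strings is therefore at most
\begin{equation}\label{eq:few}
4s^3\cdot 4^s\leq 2^{4s+2}\leq M.
\end{equation}
If $v\in V$ is quiet then $|w(z)-w(v)|\leq 2|x(z)-x(v)|\leq 1/s$ for each leaf $z$ extending $v$.
Hence all values of $f$ above $v$ are within $1/s$ of $w(v)$, and
\begin{equation}\label{eq:quiet}
|\delta_y|=|f(y0)-f(y1)|/2\leq 1/s\qquad\text{for every quiet non-leaf $y$.}
\end{equation}

We define $V_{0^t}$ by recursion on $t\leq s$, maintaining $f(V_{0^t})\geq M$. This holds for $t=0$.
Given $V_{0^t}$ with $t<s$, we have $f(V_{0^t}^+)\geq 2M$.
By \eqref{eq:few}, the quiet members of $V_{0^t}^+$ contribute at least $M$ to this sum.
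Put quiet members of $V_{0^t}^+$ into $V_{0^t1}$, one at a time, until $f(V_{0^t1})\geq M-1$.
Since $f\leq 1$, at that point $f(V_{0^t1})\leq M$.
Let $V_{0^{t+1}}=V_{0^t}^+\setminus V_{0^t1}$. Then $f(V_{0^{t+1}})\geq M$, which completes the recursion.

All members of $V_{0^t1}$ are quiet. By \eqref{eq:quiet} we may define $V_\tau$ for the proper extensions $\tau$ of $0^t1$
by balancing steps with $\eta=1/s$. If such a $\tau$ has length $s$, then \eqref{eq:balance} gives
\[
w(V_\tau)=f(V_\tau)\geq M-1-s\cdot(1/s)=M-2.
\]
The only other string of length $s$ is $0^s$, and $w(V_{0^s})=f(V_{0^s})\geq M$.
If all choices are made in lexicographic order, the construction is an algorithm with the stated running time.
\end{proof}

\subsection{From splittings to decoders}
We now apply Lemma \ref{lem:split} on consecutive blocks of logarithmic length.

\begin{lem}[Coding lemma]\label{lem:code}
Let $g$ be nondecreasing with $S(g)<\infty$, and let $a\in(0,1]$ be rational.
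There are $c\in\Nat$ and a nondecreasing $r:\Nat\to\Nat$ such that each submartingale
$x:2^{<\omega}\to[0,1]$ with $x(\lambda)^2\geq a$ has a $(g+c)$-decoder $\Phi$ with the following properties.
\begin{enumerate}[\hspace{0.5cm}(i)]
\item For every real $Z$ there is $Y$ such that $\Phi^Y=Z$ and $x(Y\restr_m)>0$ for infinitely many $m$.
\item If $g$ is computable, so is $r$. If also $x$ is rational-valued, $\Phi$ is computed by an algorithm which,
on inputs of length $n+g(n)+c$, consults $x$ only on strings of length at most $r(n)$.
\item Suppose in addition that $g(n)$ is computable in time polynomial in $n$, that $g\leq 2\ell$, and that every nonzero
value $x(v)$ is at least $(|v|+3)^{-2}$. Then $r(n)=n+O(\log n)$, the algorithm consults $n^{O(1)}$ values of $x$,
and its running time is polynomial in $n$ and the sizes of these values.
\end{enumerate}
\end{lem}
\begin{proof}
{\bf Parameters.}
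Let $n_0=0$, $s_j=\lceil\ell(n_j)/8\rceil$ and $n_{j+1}=n_j+s_j$.
Since $s_j\leq n_j+2$, we have $\ell(n_{j+1})\leq\ell(n_j)+1\leq 16s_j$.
The terms of $S(g)$ are nonincreasing, so
\[
2^{-g(n_{j+1})}\leq 16s_j\cdot\frac{2^{-g(n_{j+1})}}{\ell(n_{j+1})}
\leq 16\sum_{n_j\leq n<n_{j+1}}\frac{2^{-g(n)}}{\ell(n)}.
\]
Thus $\sum_j 2^{-g(n_j)}<\infty$. Monotonicity also gives $(n+1)2^{-g(n)}/\ell(n)\leq S(g)$.
Hence $g(n)\geq\ell(n)/2-O(1)$, and so $4s_j\leq g(n_j)+O(1)$.
We may therefore choose $c$ so large that the numbers $k_j=g(n_j)+c$ satisfy
\[
2\sum_j 2^{-k_j}\leq\frac a2
\qquad\text{and}\qquad
\frac a2\cdot 2^{k_j}\geq 2^{4s_j+2}\quad\text{for all $j$.}
\]
Put $M_j=2^{k_j}\big(a-2\sum_{i<j}2^{-k_i}\big)$. Then
\begin{equation}\label{eq:M}
2^{4s_j+2}\leq M_j\leq 2^{k_j}
\qquad\text{and}\qquad
M_{j+1}=2^{k_{j+1}-k_j}(M_j-2).
\end{equation}
For $n_j\leq n<n_{j+1}$ let $r(n)=n_{j+1}+k_j$. None of these parameters depends on $x$.

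{\bf Construction of $\Phi$.}
For each string $\nu$ with $n_j\leq|\nu|<n_{j+1}$ we define a set $C_\nu$ of strings of length $|\nu|+k_j$.
We ensure that
\begin{equation}\label{eq:inv}
\text{if $|\sigma|=n_j$ then $M_j\leq w(C_\sigma)<M_j+1$, and $x>0$ on $C_\sigma$.}
\end{equation}
Any set of weight at least $M_j$ can be {\em trimmed} to meet these conditions:
list its members of positive weight in lexicographic order, and stop when their total weight reaches $M_j$.

Since $w$ is a submartingale, the set of all strings of length $k_0$ has weight at least $2^{k_0}a=M_0$.
Trim it to obtain $C_\lambda$. Given $C_\sigma$ with $|\sigma|=n_j$, apply Lemma \ref{lem:split} with
$V=C_\sigma$, $s=s_j$ and $M=M_j$. For $0<|\tau|<s_j$ let $C_{\sigma\tau}=V_\tau$.
For $|\tau|=s_j$, take all extensions of members of $V_\tau$ by $k_{j+1}-k_j$ bits.
By \eqref{eq:M} and the submartingale property, this set has weight at least $M_{j+1}$.
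Trim it to obtain $C_{\sigma\tau}$.

Members of $C_\nu$ have length at most $|\nu|+g(|\nu|)+c$. Let $\Phi(v)=\nu$ if
$|v|=|\nu|+g(|\nu|)+c$ and $v$ has a prefix in $C_\nu$.

{\bf Verification.}
The sets $C_{\nu0}$ and $C_{\nu1}$ are disjoint, and each of their members extends a member of $C_\nu$.
By induction, the sets $C_\nu$ for distinct $\nu$ of equal length are disjoint. So $\Phi$ is a well defined $(g+c)$-decoder.
Given $Z$, the classes of reals with a prefix in $C_{Z\restr_n}$ form a decreasing sequence of clopen sets,
and these are nonempty by \eqref{eq:inv}. Any $Y$ in their intersection is as required in (i).

For (ii), on input $v$ of length $n+g(n)+c$ we check that $v$ has a prefix in $C_\lambda$ and set $\nu=\lambda$.
While $|\nu|<n$, we compute $C_{\nu0}$ and $C_{\nu1}$, and append to $\nu$ the bit $b$ for which
$v$ has a prefix in $C_{\nu b}$. If there is no such bit, $\Phi(v)$ is undefined.
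For $n_j\leq n<n_{j+1}$ this involves at most one application of Lemma \ref{lem:split} for each $i\leq j$,
and no string longer than $n_{j+1}+k_j=r(n)$.

Under the hypotheses of (iii), $s_i$ and $k_i$ are $O(\log n)$ for $i\leq j$. So $r(n)=n+O(\log n)$.
For $|\sigma|=n_i$, condition \eqref{eq:inv} gives $|C_\sigma|\leq(M_i+1)(n_i+k_i+3)^4=n^{O(1)}$.
Apart from the $2^{k_0}$ initial strings, the algorithm handles only extensions by $O(\log n)$ bits of members of
$j+1$ such sets. The bounds in (iii) now follow from the last clause of Lemma \ref{lem:split}.
\end{proof}

To code into reals on which a given martingale fails, we use the following submartingale.

\begin{lem}[Submartingales from betting strategies]\label{lem:safe}
Let $d$ be a martingale with $d(\lambda)\leq 1/2$, and let $\theta_m=1-1/(m+2)$.
Call $v$ safe if $d(v\restr_m)\leq\theta_m$ for all $m\leq|v|$, and define
\[
x_d(v)=\begin{cases}\theta_{|v|+1}-d(v)&\text{if $v$ is safe,}\\ 0&\text{otherwise.}\end{cases}
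\]
Then $x_d$ is a submartingale with values in $[0,1]$ and $x_d(\lambda)\geq1/6$.
Each nonzero value $x_d(v)$ is at least $(|v|+3)^{-2}$.
If $x_d(Y\restr_m)>0$ for infinitely many $m$, then $d(Y\restr_m)<1$ for all $m$.
\end{lem}
\begin{proof}
The submartingale inequality is trivial at unsafe strings. Let $v$ be safe and of length $m$.
For each bit $b$ we have $x_d(vb)\geq\theta_{m+1}-d(vb)$: this follows from $\theta_{m+2}>\theta_{m+1}$ if $vb$ is safe,
and the right side is negative otherwise. Averaging over $b$ gives the inequality at $v$.
Moreover $x_d(v)\geq\theta_{m+1}-\theta_m=1/((m+2)(m+3))$. The remaining claims hold because
$\lambda$ is safe and prefixes of safe strings are safe.
\end{proof}

\section{Bounds on the redundancy of coding into random reals}

\subsection{Proof of Theorem \ref{th:upper}}
No computable martingale is universal for computable randomness. We use a familiar remedy,
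found for example in Merkle and Mihailovi\'{c} \cite{MM}: the oracle also encodes which martingales are total,
and each martingale is taken into account only after its bit has been decoded.

For (a), let $(D_e)$ be an effective list of the partial computable functions from strings to positive rationals.
Let $A(e)=1$ if $D_e$ is a total martingale, and $A(e)=0$ otherwise.
Choose a computable sequence $q_0<q_1<\cdots$ with $h(q_e)\geq e+1$.
Given $X$, form $Z$ by inserting the bit $A(e)$ immediately before the bit $X(q_e)$, for each $e$.
So $A(e)=Z(p_e)$, where $p_e=q_e+e$. The string $X\restr_n$ can be read off from $Z\restr_{n'}$, where
\begin{equation}\label{eq:nprime}
n'=n+|\{e:q_e<n\}|\leq\min\{2n,\ n+h(n)\}.
\end{equation}

Let $g_0(n)=g(\lfloor n/2\rfloor)$, so that $S(g_0)\leq 2S(g)<\infty$.
Take $c$ and $r$ from Lemma \ref{lem:code} for $g_0$ and $a=1/36$, and let $m_e=r(p_e+1)$. Define
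\[
d_e(v)=\begin{cases}D_e(v)/D_e(v\restr_{m_e})&\text{if $A(e)=1$ and $|v|>m_e$,}\\ 1&\text{otherwise,}\end{cases}
\qquad\qquad d=\sum_e2^{-e-2}d_e.
\]
Then $d$ is a martingale with $d(\lambda)=1/2$.
If $p_e\geq n$ then $m_e\geq r(n+1)$, so $d_e=1$ on strings of length at most $r(n+1)$.
The indices $e$ with $p_e<n$ form a finite initial segment of $\Nat$, and their bits $A(e)$ occur in $Z\restr_n$.
Consequently $d$ is rational-valued, and
\begin{equation}\label{eq:know}
\text{from $Z\restr_n$ we can compute $d$, and hence $x_d$, on all strings of length at most $r(n+1)$.}
\end{equation}

Let $\Phi$ be the decoder of Lemma \ref{lem:code} for $x_d$, and let $Y$ be the real provided for $Z$ by clause (i).
By Lemma \ref{lem:safe}, $d$ is bounded along $Y$. So each $D_e$ with $A(e)=1$ is bounded along $Y$,
and $Y$ is computably random.

We compute $Z$ from $Y$ by recursion. Once $Z\restr_n$ is known, \eqref{eq:know} and clause (ii) allow us to
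evaluate $\Phi$ on the first $n+1+g_0(n+1)+c$ bits of $Y$. The result is $Z\restr_{n+1}$.
By \eqref{eq:nprime}, the number of bits of $Y$ used for $X\restr_n$ is at most
\[
n'+g_0(n')+c\leq n+h(n)+g(n)+c.
\]
The constant $c$ does not depend on $X$, so (a) follows from \eqref{eq:shift}.

For (b), note that $g$ is unbounded because $S(g)<\infty$. Since $S(g)$ is computable, we can compute integers
$1\leq t_1<t_2<\cdots$ such that the terms of $S(g)$ with $g(n)\geq t_i$ sum to at most $4^{-i}$. Let
\[
h(n)=|\{i\geq1: t_i\leq g(n)\}|\qquad\text{and}\qquad g_1=g-h.
\]
Then $h$ is a computable order. The function $k\mapsto k-|\{i:t_i\leq k\}|$ is nonnegative and nondecreasing,
so the same holds for $g_1$. Grouping terms by the value of $h$ gives
$S(g_1)\leq S(g)+\sum_{i\geq1}2^i4^{-i}<\infty$. Now apply (a) to $g_1$ and $h$.

\subsection{Proof of Theorem \ref{th:lower}}
The lower bound needs only one property of random reals, namely that their runs of zeros have logarithmic length.
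For $c\geq1$, let $T_c$ be the tree of strings $v$ which have a 1 in the interval of positions $[m,m+c\ell(m))$
whenever $m+c\ell(m)\leq|v|$. The set $[T_c]$ of its infinite paths is closed, and
\begin{equation}\label{eq:Tc}
\text{the complement of $[T_c]$ has measure at most }\sum_m(m+2)^{-c}.
\end{equation}

\begin{lem}[Short runs]\label{lem:runs}
If $Y$ is Schnorr random or polynomial-time random, then $Y\in[T_c]$ for some $c$.
\end{lem}
\begin{proof}
By \eqref{eq:Tc}, the complement of $[T_{c+2}]$ has measure less than $2^{-c}$.
This measure is computable uniformly in $c$, since the series in \eqref{eq:Tc} converges effectively.
So these complements form a Schnorr test.

For polynomial-time randomness, let $b_m$ be the martingale with initial capital 1 which stakes everything on 0 at each
position in $[m,m+3\ell(m))$ and does not bet elsewhere. Let $b=\sum_m b_m/((m+1)(m+2))$.
On a string of length $n$ the terms with $m\geq n$ sum to $1/(n+1)$, so $b$ is rational-valued and computable in polynomial time.
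Suppose that $Y$ is in no $[T_c]$. Then $Y$ vanishes on $[m,m+3\ell(m))$ for infinitely many $m$,
since finitely many exceptions could be removed by increasing $c$.
For each such $m$, the martingale $b$ reaches at least $m+2$ along $Y$.
\end{proof}

The next lemma is the counting argument of \cite[Section 3]{BLT}, restricted to a tree.

\begin{lem}[Counting preimages]\label{lem:count}
Let $g$ be nondecreasing, let $\Phi$ be a $g$-decoder, and let $T$ be a tree. Then
$N(\nu)=2^{-g(|\nu|)}\cdot|\Phi^{-1}(\nu)\cap T|$ is a supermartingale.
Moreover $N(\nu)\leq2^{|\nu|}$, and $N(\nu)$ is an integer multiple of $2^{-g(n)}$ for every $n\geq|\nu|$.
\end{lem}
\begin{proof}
The sets $\Phi^{-1}(\nu0)\cap T$ and $\Phi^{-1}(\nu1)\cap T$ are disjoint. Each of their members extends a member of
$\Phi^{-1}(\nu)\cap T$ by $1+g(|\nu|+1)-g(|\nu|)$ bits. This gives the supermartingale inequality.
The other claims follow from the definition of $N$.
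\end{proof}

For $T=T_c$, the value of $N$ can be made to drop once in every $O(\log n)$ levels, and no drop can be smaller than
the unit of Lemma \ref{lem:count}.

\begin{lem}[Density of strings without codes]\label{lem:dense}
Let $g$ be nondecreasing with $S(g)=\infty$. For all $c\geq1$ and $n_0$ there is $n_*>n_0$ such that,
for every $g$-decoder $\Phi$, each string of length $n_0$ has an extension $\nu$ of length $n_*$ with
$\Phi^{-1}(\nu)\cap T_c=\emptyset$. If $g$ is computable, $n_*$ can be computed from $c$, $n_0$ and an index of $g$.
\end{lem}
\begin{proof}
Let $u(n)=n+g(n)$ and $n_{j+1}=n_j+2c\ell(n_j)$. The terms of $S(g)$ with $n_j\leq n<n_{j+1}$ sum to at most
$2c\cdot2^{-g(n_j)}$. Hence $\sum_j2^{-g(n_{j+1})}=\infty$.
Let $G=\{j:g(n_j)\leq n_j\}$. For $j\notin G$ we have $2^{-g(n_{j+1})}\leq2^{-n_j}$, so these $j$ contribute a finite amount.
We can therefore find $J$ with
\begin{equation}\label{eq:J}
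\sum_{j\in G,\ j<J}2^{-g(n_{j+1})}>2^{n_0}.
\end{equation}
Put $n_*=n_J$.

Given $\Phi$, let $N$ be as in Lemma \ref{lem:count} for $T=T_c$. Starting from any $\nu_0$ of length $n_0$,
let $\nu_{j+1}$ be an extension of $\nu_j$ of length $n_{j+1}$ on which $N$ is least.
Since $N$ is a supermartingale, $N(\nu_{j+1})\leq N(\nu_j)$.

Suppose that $j\in G$ and $N(\nu_j)>0$. Then $u(n_j)\leq2n_j$, so $\ell(u(n_j))\leq2\ell(n_j)$ and
\[
L:=u(n_{j+1})-u(n_j)\geq 2c\ell(n_j)\geq c\ell(u(n_j)).
\]
Thus $v0^L\notin T_c$ for every $v$ of length $u(n_j)$. Each member of $\Phi^{-1}(\nu_j)\cap T_c$ therefore has at most
$2^L-1$ extensions of length $u(n_{j+1})$ in $T_c$.
It follows that the average of $N$ over the extensions of $\nu_j$ of length $n_{j+1}$ is at most $(1-2^{-L})N(\nu_j)$.
So $N(\nu_{j+1})<N(\nu_j)$. Both numbers are multiples of $2^{-g(n_{j+1})}$, whence
\[
N(\nu_{j+1})\leq N(\nu_j)-2^{-g(n_{j+1})}.
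\]
If $N(\nu_J)$ were positive, this would hold for all $j<J$ in $G$, contradicting \eqref{eq:J} and $N(\nu_0)\leq2^{n_0}$.
Hence $N(\nu_J)=0$, and $\nu=\nu_J$ is as required.
\end{proof}

Now let $g$ be as in Theorem \ref{th:lower}. List effectively all triples $(b_i,c_i,\Phi_i)$ where
$b_i\in\Nat$, $c_i\geq1$, and $\Phi_i$ is a partial computable $(g+b_i)$-decoder. The sets
\[
E_i=\{\nu:\Phi_i^{-1}(\nu)\cap T_{c_i}=\emptyset\}
\]
are uniformly $\Pi^0_1$. If $X$ has a prefix in every $E_i$, then no member of any $[T_c]$ computes $X$ with redundancy $g+O(1)$.
By Lemma \ref{lem:runs}, such an $X$ has the required property.

Since $S(g+b_i)=\infty$, Lemma \ref{lem:dense} shows that each $E_i$ is dense. So these reals $X$ form a comeager class.
The same lemma gives a computable sequence $0=l_0<l_1<\cdots$ such that every string of length $l_i$ has an
extension of length $l_{i+1}$ in $E_i$. Then
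$\{X:\forall i\ \ X\restr_{l_{i+1}}\in E_i\}$ is a nonempty $\Pi^0_1$ class of such reals,
and its leftmost member is left-c.e.

\subsection{Proof of Theorem \ref{th:time}}
If $S(g)=\infty$, apply Theorem \ref{th:lower}. Suppose that $S(g)<\infty$.
As $S(\min\{g,2\ell\})\leq S(g)+S(2\ell)<\infty$, we may assume that $g\leq2\ell$.

We use the following standard fact, which is proved in \cite[Section 4.2]{NAT} by a method of Ambos-Spies, Neis and Terwijn.
If $t$ is time-constructible and dominates all polynomials, there is a rational-valued martingale $d$, computable in time $O(t)$,
which succeeds on every real that is not polynomial-time random. Scale $d$ so that $d(\lambda)\leq1/2$.

Apply Lemma \ref{lem:code} to $x_d$ with $a=1/36$. By clause (i) and Lemma \ref{lem:safe}, every real equals $\Phi^Y$ for
some $Y$ along which $d$ is bounded. Such a $Y$ is polynomial-time random.
By clause (iii), for large $n$ the first $n$ bits of $\Phi^Y$ require $n^{O(1)}$ values of $x_d$, all on strings of length at most $2n$.
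Each of these is obtained from at most $2n+1$ values of $d$. The total time is therefore $t(2n)^{O(1)}$.
Finally, the shift in \eqref{eq:shift} removes the constant $c$ and preserves this time bound.

\subsection{Proof of Theorem \ref{th:measure}}
For (a), let $Q$ be a closed subset of positive measure of the given set. Let $x(v)$ be the relative measure of $Q$
among the reals extending $v$. This is a martingale with values in $[0,1]$ and $x(\lambda)>0$.
Let $\Phi$ be its $(g+c)$-decoder from Lemma \ref{lem:code}.
Since $Q$ is closed, the reals $Y$ in clause (i) belong to $Q$. So $\Phi$ maps the closed set
$Q'=\{Y\in Q:\Phi^Y\text{ is defined}\}$ onto $2^\omega$.

To extend this map, define $\rho:2^\omega\to Q'$ bit by bit. Bit $n$ of $\rho(Y)$ is $Y(n)$ if the resulting string has an
extension in $Q'$, and is $1-Y(n)$ otherwise. Then $\rho$ fixes $Q'$, and $\rho(Y)\restr_n$ depends only on $Y\restr_n$.
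Hence $Y\mapsto\Phi^{\rho(Y)}$ has redundancy $g+c$ and maps the given set onto $2^\omega$.

For (b), the measure of $[T_c]$ tends to 1 by \eqref{eq:Tc}. A map on $[T_c]$ with redundancy $g+b$ induces a
$(g+b)$-decoder, defined on the prefixes of members of $[T_c]$ of the appropriate lengths.
By Lemma \ref{lem:dense}, every string has an extension which is not a prefix of any real in the image.
So the image is nowhere dense.

\subsection{Proof of Theorem \ref{th:dim}}
As in \cite{BLT}, we follow a path along which the supermartingale of Lemma \ref{lem:count} does not increase, and describe
each preimage by its index. The additional point is that the path can be chosen to contain very few ones.

Fix a partial computable $g$-decoder $\Phi$, a rational $\epsilon\in(0,1/2)$ and a string $\nu_0$.
Let $N$ be as in Lemma \ref{lem:count} for $T=2^{<\omega}$. Define a real $Z$ extending $\nu_0$ as follows.
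Given $\nu=Z\restr_n$ with $n\geq|\nu_0|$, let $Z(n)=0$ if $N(\nu0)\leq N(\nu)$, and $Z(n)=1$ otherwise.
In the second case $N(\nu0)\geq N(\nu)+2^{-g(n+1)}$, and so $N(\nu1)\leq N(\nu)-2^{-g(n+1)}$. Therefore
\begin{equation}\label{eq:sparse}
N(Z\restr_n)\leq2^{|\nu_0|}\ \text{ for all $n\geq|\nu_0|$}
\qquad\text{and}\qquad
\sum_{n\geq1}Z(n-1)\,2^{-g(n)}<\infty.
\end{equation}

Let $z(n)$ be the number of ones in $Z\restr_n$. We claim that infinitely many $n$ satisfy both
$z(n)\leq\epsilon n$ and $g(n)\leq\epsilon n$. Given $L$, put $b_n=2^{-g(n)}-2^{-g(n+1)}$ for $n<L$, and $b_L=2^{-g(L)}$.
Then $0\leq b_n\leq2^{-g(n)}$, and summation by parts gives
\[
\sum_{n=1}^L\big(\epsilon-Z(n-1)\big)2^{-g(n)}=\sum_{n=1}^L\big(\epsilon n-z(n)\big)b_n.
\]
The left side tends to infinity with $L$, by \eqref{eq:sparse} and the hypothesis on $g$.
If the claim failed, then for all large $n$ the $n$th term on the right would be at most $\epsilon n2^{-\epsilon n}$.
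The right side would then be bounded above independently of $L$. This proves the claim.

Let $H$ be the binary entropy function. For $n$ as in the claim, $K(Z\restr_n)\leq H(\epsilon)n+O(\log n)$.
The set $\Phi^{-1}(Z\restr_n)$ can be enumerated from $Z\restr_n$, and by \eqref{eq:sparse} it has at most
$2^{\epsilon n+|\nu_0|}$ members. So if $n$ is large, each of its members $v$ satisfies
\begin{equation}\label{eq:comp}
K(v)\leq(H(\epsilon)+2\epsilon)\,|v|.
\end{equation}
Thus, for all $\Phi$, $\epsilon$ and $m$, the strings of length at least $m$ whose $\Phi$-preimages all satisfy \eqref{eq:comp}
form a dense set. Comeager many $X$ have a prefix in each of these countably many sets.
For such an $X$, if $\Phi^Y=X$ then $\liminf_n K(Y\restr_n)/n\leq H(\epsilon)+2\epsilon$ for every $\epsilon$.
So $Y$ has effective Hausdorff dimension 0.

\section{Conclusions}
Two series govern the redundancy in the \KG theorem. The known criterion $\sum_n2^{-g(n)}<\infty$ extends from \ml randomness
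to every weaker notion that still implies positive effective Hausdorff dimension.
For computable, Schnorr and polynomial-time randomness, the relevant series is $\sum_n2^{-g(n)}/\log n$.
The second series is forced by the single requirement that runs of zeros be short, and it suffices for mapping
any set of positive measure onto Cantor space.

We leave two questions unanswered. We do not know whether the order $h$ in Theorem \ref{th:upper}(a) can be omitted
when $S(g)$ is finite but not computable. We also do not know the threshold for partial computable randomness,
which lies between Kolmogorov--Loveland randomness and computable randomness.

\end{document}
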